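\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\h}{\widetilde H}

\begin{document}

\title[Graphs without large bicliques]{Gorenstein and Cohen-Macaulay graphs without large bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Gorenstein graphs with no $K_{t,t}$ subgraph by a degree bound and a finite list of forbidden localizations, and recognize them in linear time. Cohen-Macaulayness, in contrast, is coNP-hard to decide for graphs of maximum degree $7$. We also show that a connected Gorenstein graph with an edge has at least $3\alpha-1$ vertices, where $\alpha$ is its independence number.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a finite simple graph on the vertices $x_1,\ldots,x_n$, and let $\alpha(G)$ be the largest size of an independent set of $G$. Fix a field $K$. The {\it edge ideal} $I(G)$ of $R=K[x_1,\ldots,x_n]$ is generated by the products $x_ix_j$ that are edges of $G$. One calls $G$ {\it Cohen-Macaulay} or {\it Gorenstein} when $R/I(G)$ has that property. Isolated vertices affect neither property, and we write {\it Gorenstein*} for Gorenstein without isolated vertices. The {\it localization} $G_S$ at an independent set $S$ is obtained by deleting $S$ and all its neighbors.

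To describe Cohen-Macaulay and Gorenstein graphs in graph-theoretic terms is a long-standing problem. Both descriptions are known for bipartite graphs \cite{HH}, chordal graphs \cite{HHZ} and graphs of girth at least $5$ \cite{HMT}. Gorenstein graphs have also been characterized among triangle-free graphs \cite{HT1}, locally triangle-free graphs \cite{HT2} and graphs of small independence number \cite{ON}. For sparse graphs the strongest result is due to Trung \cite{T}: a planar graph, or more generally a pseudo-planar graph, is Gorenstein* exactly when its independence complex is Eulerian (see also \cite{BDHKY}). His proof goes through the possible neighborhoods of a vertex of degree at most $5$. To our knowledge, no characterization was available for graphs on an arbitrary fixed surface, or even for graphs of an arbitrary bounded degree.

We solve the Gorenstein problem for every class of graphs that excludes a complete bipartite subgraph. Call $G$ {\it $K_{t,t}$-free} if it has no subgraph, induced or not, isomorphic to $K_{t,t}$. Every class of bounded genus, degree or degeneracy, and every proper minor-closed class, is $K_{t,t}$-free for some $t$.

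\medskip

\noindent{\bf Theorem 1 {\rm (Theorem \ref{main})}.} {\it For every $t\geqslant 2$ there is a number $D$ with the following property. Over any field, a $K_{t,t}$-free graph $G$ is Gorenstein* if and only if all its degrees are at most $D$ and all its localizations of diameter at most $2$ are Gorenstein*. For fixed $t$ and $K$ this can be tested in linear time.}

\medskip

The localizations in question have at most $D^2+1$ vertices, so only finitely many graphs are forbidden. Our $D$ is very large, and for planar graphs the criterion of \cite{T} remains more explicit.

We follow Hoang and Trung \cite{HT2} in studying a graph through its localizations. They determine the neighborhood of an edge by localizing until the remaining graph has almost no freedom, and comparing independence numbers. Their localizations are rigid because they are triangle-free. Ours are rigid because a Gorenstein* graph has no proper Gorenstein* induced subgraph with the same independence number.

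For graphs of bounded degree, unmixedness of $I(G)$ is a local condition too, by Caro, Ellingham and Ramey \cite{CER}. Cohen-Macaulayness lies between unmixedness and Gorensteinness, but it behaves differently from both.

\medskip

\noindent{\bf Theorem 2 {\rm (Theorem \ref{hard})}.} {\it Over any field, there are planar graphs of maximum degree $4$ and arbitrarily large diameter that are not Cohen-Macaulay, although all their proper localizations are. Deciding whether a well-covered graph of maximum degree at most $7$ is Cohen-Macaulay is coNP-hard.}

\medskip

The independence complexes of Gorenstein* graphs are exactly the flag homology spheres. Labb\'e and Nevo \cite{LN} proved that such a sphere of dimension $d-1$ with $2d+\ell$ vertices is a suspension once $d$ is large in terms of $\ell$, and proposed joins of pentagons as the extremal case. Our study of neighborhoods confirms this (Corollary \ref{pentagons}), through a stronger bound.

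\medskip

\noindent{\bf Theorem 3 {\rm (Theorem \ref{vertices})}.} {\it A connected Gorenstein* graph $G$ has at least $3\alpha(G)-1$ vertices.}

\medskip

Section 1 collects notation and standard facts. Section 2 examines the neighborhood of a vertex in a Gorenstein* graph, and gives the degree bound and Theorem 3. In Section 3 we pass from localizations to the whole graph and prove Theorem 1. Section 4 treats Cohen-Macaulay graphs.

\section{Preliminaries}

For $U\subseteq V(G)$, let $N[U]$ consist of $U$ and all neighbors of its vertices, and put $N(U):=N[U]\setminus U$. We write $G[U]$ for the subgraph induced on $U$, and $G\setminus U$ for the one induced on the other vertices. Thus $G_S=G\setminus N[S]$, and this localization is {\it proper} if $S\ne\emptyset$. Braces around single vertices are omitted. The null graph counts as Gorenstein*, with independence number $0$.

A graph is {\it well-covered} if all its maximal independent sets have the same size. In that case $\alpha(G_S)=\alpha(G)-|S|$ for every independent set $S$.

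The independent sets of $G$ form the {\it independence complex} $\Delta(G)$, in which the link of $S$ is $\Delta(G_S)$. We abbreviate $\h_i(\Delta(G);K)$ to $\h_i(G)$, and call $G$ {\it acyclic} if all these groups vanish. A graph with an isolated vertex is acyclic, since its complex is a cone. Every vertex $u$ gives an exact sequence
\begin{equation}\label{les}
\cdots\to \h_i(G_u)\to \h_i(G\setminus u)\to \h_i(G)\to \h_{i-1}(G_u)\to\cdots.
\end{equation}

\begin{lem}\label{criteria} {\rm (\cite[Chapter II, Corollary 4.2 and Theorem 5.1]{S})} A graph $G$ is Cohen-Macaulay if and only if $\h_i(G_S)=0$ for all independent sets $S$ and all $i<\alpha(G_S)-1$. It is Gorenstein* if and only if, in addition, $\h_{\alpha(G_S)-1}(G_S)\cong K$ for all $S$.
\end{lem}

Both properties therefore pass to localizations. Each holds for a disjoint union exactly when it holds for every part.

A {\it flip} replaces one vertex of a maximum independent set by another, so that the result is again independent. A Cohen-Macaulay graph is well-covered, and any two of its maximal independent sets are joined by a sequence of flips \cite[Lemma 9.1.12]{HHb}. The next facts are standard.

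\begin{lem}\label{rigid} Let $G$ be a nonnull Gorenstein* graph.
\begin{enumerate}
\item If $Y$ is independent and $|Y|=\alpha(G)-1$, then $G_Y$ is a single edge.
\item If an induced subgraph $H$ of $G$ is Gorenstein* and $\alpha(H)=\alpha(G)$, then $H=G$.
\item $G\setminus w$ is acyclic for every vertex $w$.
\end{enumerate}
\end{lem}
\begin{proof} (1) The graph $G_Y$ is complete and $\h_0(G_Y)\cong K$.

(2) By (1), applied to $H$ and to $G$, a flip in $G$ of a maximal independent set of $H$ stays in $H$. So $H$ contains every maximal independent set of $G$, and hence every vertex.

(3) Put $e:=\alpha(G)-1$. By (1), the support of an $e$-cycle of $\Delta(G)$ is closed under flips. A nonzero $e$-cycle thus involves $w$, and so $\h_e(G\setminus w)=0$. The map $\h_e(G)\to\h_{e-1}(G_w)$ in \eqref{les} is then an injection between one-dimensional spaces, hence an isomorphism. All other homology groups of $G$ and $G_w$ vanish, and \eqref{les} gives the result.
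\end{proof}

From now on $t\geqslant2$ is fixed.

\begin{lem}\label{kst} Let $A_1,\ldots,A_k$ be disjoint sets of at most $r$ vertices each in a $K_{t,t}$-free graph, where $r\geqslant1$. If every two of them are joined by an edge, then $k\leqslant(4tr^2)^t$.
\end{lem}
\begin{proof} By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a $K_{t,t}$-free graph on $N$ vertices has at most $tN^{2-1/t}$ edges. For $k\geqslant2$ this gives $k^2/4\leqslant\binom k2\leqslant tr^2k^{2-1/t}$.
\end{proof}

\section{Neighborhoods in Gorenstein graphs}

This section proves two facts about a vertex $v$ of a Gorenstein* graph $G$.
\begin{enumerate}
\item If $G$ is $K_{t,t}$-free, then $\deg v$ is bounded in terms of $t$.
\item If $G$ is connected, then $G_v$ has fewer than $\deg v$ components.
\end{enumerate}
We begin with an edge.

\begin{lem}\label{edge} Let $ab$ be an edge of a Gorenstein* graph $G$, and assume that $a$ has a neighbor $c\ne b$. Then some maximal independent set contains neither $a$ nor $b$.
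\end{lem}
\begin{proof} If $c$ is adjacent to $b$, take any maximal independent set containing $c$. So let $c\in V(G_b)$, and suppose that every maximal independent set meets $\{a,b\}$.

Let $B$ be a maximal independent set of $G_a$. By Lemma \ref{rigid}(1), $B$ lies in one maximal independent set of $G$ other than $B\cup\{a\}$. Since $a,b\notin B$, that set is $B\cup\{b\}$. Hence $B\subseteq V(G_b)$.

It follows that $G_a$ is an induced subgraph of $G_b$. Both are Gorenstein* with independence number $\alpha(G)-1$, so they coincide by Lemma \ref{rigid}(2). But $c$ belongs to $G_b$ and not to $G_a$, a contradiction.
\end{proof}

For $s\geqslant1$ put $\varphi(s):=(36ts^2)^{t+1}$. The following lemma is the main step.

\begin{lem}\label{trace} Let $G$ be a nonnull $K_{t,t}$-free Gorenstein* graph and $T$ a maximal independent set. Let $Z$ be the set of vertices adjacent to all of $T$. Assume that $Z\ne\emptyset$, and that every vertex outside $Z$ has at most $s$ neighbors in $T$, where $s\geqslant1$. Then $|T|\leqslant\varphi(s)$.
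\end{lem}
\begin{proof} Put $m:=|T|=\alpha(G)$.

\medskip

{\it Claim 1: There is an independent set $Y$ of size $m-1$, disjoint from $Z$, such that $G_Y$ is an edge $zh$ with $z\in Z$.}

\medskip

The set $T$ is disjoint from $Z$. Join it by flips to a maximal independent set meeting $Z$. The first flip that brings in a vertex $z\in Z$ changes some $Y\cup\{h\}$ into $Y\cup\{z\}$. Lemma \ref{rigid}(1) now gives the claim.

\medskip

As $z$ is adjacent to all of $T$, the sets $Y$ and $T$ are disjoint. For $c\in T\setminus\{h\}$ put $X_c:=N(c)\cap Y$. This set is nonempty because $c\notin V(G_Y)$.

\medskip

{\it Claim 2: The graph $G_{Y\setminus X_c}$ has an independent set $A_c$ of size $|X_c|+1$ that contains neither $z$ nor $h$.}

\medskip

This graph is Gorenstein* with independence number $|X_c|+1$. It contains the edge $zh$ and the neighbor $c\ne h$ of $z$, so Lemma \ref{edge} applies.

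\medskip

{\it Claim 3: If $X_c\cap X_{c'}=\emptyset$, then $A_c$ and $A_{c'}$ are disjoint and are joined by an edge.}

\medskip

Here $Y=(Y\setminus X_c)\cup(Y\setminus X_{c'})$. A common vertex of $A_c$ and $A_{c'}$ would therefore lie in $G_Y$, which Claim 2 excludes. If no edge joined the two sets, then
$$\big(Y\setminus(X_c\cup X_{c'})\big)\cup A_c\cup A_{c'}$$
would be an independent set of size $|Y|+2>\alpha(G)$. This proves the claim.

\medskip

Since $Y\cap Z=\emptyset$, each vertex of $Y$ lies in at most $s$ of the sets $X_c$. Thus $\sum_c|X_c|<sm$, and at least $m/2-1$ vertices $c\in T\setminus\{h\}$ satisfy $|X_c|\leqslant2s$. Each such $X_c$ meets at most $2s^2$ of the sets $X_{c'}$, itself included. A greedy choice gives
$$k\geqslant\frac{m/2-1}{2s^2}$$
of these vertices whose sets $X_c$ are pairwise disjoint. The corresponding sets $A_c$ have at most $2s+1\leqslant3s$ vertices. By Claim 3 and Lemma \ref{kst} we get $k\leqslant(36ts^2)^t$. Hence $m\leqslant4s^2k+2\leqslant\varphi(s)$.
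\end{proof}

\begin{prop}\label{degree} There is a number $D=D(t)$, independent of $K$, such that every $K_{t,t}$-free Gorenstein* graph has maximum degree at most $D$.
\end{prop}
\begin{proof} Put $s_0:=t$ and $s_{j+1}:=\varphi(s_j)$. Let $G$ be such a graph and $M$ a maximal independent set. For $y\notin M$ put $T_y:=N(y)\cap M$, which is nonempty. Let $\ell(y)$ be the number of vertices of $G$ adjacent to all of $T_y$.

\medskip

{\it Claim: If $0\leqslant j\leqslant t-1$ and $\ell(y)\geqslant t-j$, then $|T_y|\leqslant s_j$.}

\medskip

For $j=0$ this holds because $G$ is $K_{t,t}$-free. Let $j\geqslant1$ and $H:=G_{M\setminus T_y}$. The vertices of $H$ are those of $T_y$, together with the vertices $w\notin M$ for which $T_w\subseteq T_y$. So $T_y$ is a maximal independent set of $H$, and the vertex $y$ of $H$ is adjacent to all of it.

Take $w\notin M$ with $T_w\subsetneq T_y$. Every common neighbor of $T_y$ is a common neighbor of $T_w$, and $w$ is a further one. Hence $\ell(w)\geqslant t-j+1$, and $|T_w|\leqslant s_{j-1}$ by induction. Lemma \ref{trace}, applied to $H$, gives $|T_y|\leqslant\varphi(s_{j-1})=s_j$. The claim follows.

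\medskip

Since $\ell(y)\geqslant1$, we have $|T_y|\leqslant s_{t-1}$ for all $M$ and all $y\notin M$. Every nonempty independent subset of $N(y)$ extends to a maximal independent set avoiding $y$, so it has at most $s_{t-1}$ vertices. Moreover $N(y)$ contains no clique of size $2t$. We may therefore take for $D$ the Ramsey number $R(2t,s_{t-1}+1)$.
\end{proof}

Some hypothesis on $G$ is needed here, as complements of long cycles are Gorenstein* and have large degree.

We turn to the second fact. The use of Hall's theorem below is modelled on Tarsi's lemma on minimally unsatisfiable formulas \cite{AL}.

\begin{lem}\label{components} If $v$ is a vertex of a connected Gorenstein* graph $G$, then $G_v$ has at most $\deg v-1$ components.
\end{lem}
\begin{proof} Let $L_1,\ldots,L_c$ be the components of $G_v$, and suppose that $c\geqslant\deg v\geqslant1$. For $J\subseteq\{1,\ldots,c\}$ put $C_J:=\bigcup_{j\in J}N(V(L_j))$. This is a subset of $N(v)$, and it is nonempty for $J\ne\emptyset$ because $G$ is connected.

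Choose a minimal nonempty $J$ with $|C_J|\leqslant|J|$. Such a set exists, since $\{1,\ldots,c\}$ satisfies the inequality. Every nonempty $J'\subsetneq J$ has $|C_{J'}|\geqslant|J'|+1$. Together with $C_J\ne\emptyset$, this gives $|C_J|=|J|$. By Hall's theorem we can write $C_J=\{u_j\mid j\in J\}$, where $u_j$ has a neighbor in $L_j$.

For $j\in J$ let $S_j$ be a maximal independent set of $L_j$ containing a neighbor of $u_j$, and put $S:=\bigcup_{j\in J}S_j$. Then $N[S]=C_J\cup\bigcup_{j\in J}V(L_j)$. Hence $G\setminus C_J$ is the disjoint union of $G_S$ and the graphs $L_j$ with $j\in J$. All of these are Gorenstein*, and
$$\alpha(G\setminus C_J)=\big(\alpha(G)-|S|\big)+\sum_{j\in J}|S_j|=\alpha(G).$$
As $C_J\ne\emptyset$, this contradicts Lemma \ref{rigid}(2).
\end{proof}

\begin{thm}\label{vertices} A connected Gorenstein* graph $G$ has at least $3\alpha(G)-1$ vertices.
\end{thm}
\begin{proof} We use induction on $\alpha(G)$. Take a vertex $v$, and let $c$ be the number of components of $G_v$. These are Gorenstein*, and their independence numbers add up to $\alpha(G)-1$. By induction and Lemma \ref{components},
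$$|V(G)|\geqslant1+\deg v+3(\alpha(G)-1)-c\geqslant3\alpha(G)-1.\qedhere$$
\end{proof}

The bound is attained for every value of $\alpha(G)$ by the planar graphs of Pinter \cite{P}, which are Gorenstein by \cite{HMT}.

\begin{cor}\label{pentagons} Let $\Delta$ be a flag homology $(d-1)$-sphere with $2d+\ell$ vertices, where $d\geqslant1$. If $\Delta$ is not a suspension, then $d\leqslant2\ell$, with equality only for the join of $\ell$ pentagons.
\end{cor}
\begin{proof} Write $\Delta=\Delta(G)$, where $G$ is Gorenstein* and has $c$ components. No component is a single edge, so each has independence number at least $2$. Thus $c\leqslant d/2$, and Theorem \ref{vertices} gives $2d+\ell\geqslant3d-c\geqslant5d/2$.

In the case of equality, each component has independence number $2$ and five vertices. Its independence complex is then a pentagon.
\end{proof}

\section{Gorenstein graphs without large bicliques}

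We now show that a graph whose proper localizations are Gorenstein* can fail to be Gorenstein* only if its diameter is at most $2$. As in \cite{HT1,T}, the idea is to move cycles off the neighborhood of a vertex. The first two lemmas hold for all graphs.

\begin{lem}\label{push} Let $H$ be a graph and $U\subseteq V(H)$. If $H_S$ is acyclic for every nonempty independent set $S\subseteq U$, then $\h_i(H)\cong\h_i(H\setminus U)$ for all $i$.
\end{lem}
\begin{proof} We use induction on $|U|$. Take $u\in U$. Since $H_u$ is acyclic, \eqref{les} gives $\h_i(H)\cong\h_i(H\setminus u)$. It remains to check the hypothesis for $H\setminus u$ and $U\setminus\{u\}$.

Let $S\subseteq U\setminus\{u\}$ be nonempty and independent. If $u\in N(S)$, then $(H\setminus u)_S=H_S$ is acyclic. Otherwise $(H\setminus u)_S=H_S\setminus u$. This graph is acyclic by \eqref{les}, because $H_S$ and $H_{S\cup\{u\}}$ are.
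\end{proof}

\begin{lem}\label{far} Assume that $G_u$ is Gorenstein* for every vertex $u$ of $G$, and that $N[v]\cap N[w]=\emptyset$ for some vertices $v$ and $w$. Then $G$ is Gorenstein*.
\end{lem}
\begin{proof} If $u$ and $u'$ are distinct and nonadjacent, then
$$\alpha(G_u)=\alpha(G_{\{u,u'\}})+1=\alpha(G_{u'}).$$
The vertices $v$ and $w$ are nonadjacent, and every vertex lies outside $N[v]$ or outside $N[w]$. So $\alpha(G_u)$ does not depend on $u$, and $\alpha(G)=\alpha(G_w)+1$.

Put $H:=G\setminus w$ and $U:=N(v)$. Let $S\subseteq U$ be nonempty and independent. Then $w$ is a vertex of the Gorenstein* graph $G_S$, so $H_S=G_S\setminus w$ is acyclic by Lemma \ref{rigid}(3). The graph $H\setminus U$ is acyclic too, since $v$ is isolated in it. By Lemma \ref{push}, $H$ is acyclic.

Now \eqref{les} gives $\h_i(G)\cong\h_{i-1}(G_w)$ for all $i$. Thus $\h_i(G)$ is $K$ for $i=\alpha(G)-1$, and zero otherwise. The conditions of Lemma \ref{criteria} for $S\ne\emptyset$ hold by assumption, so $G$ is Gorenstein*.
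\end{proof}

These lemmas combine with the degree bound to give our main theorem.

\begin{thm}\label{main} Let $G$ be a $K_{t,t}$-free graph, and let $D$ be as in Proposition \ref{degree}. Then $G$ is Gorenstein* if and only if
\begin{enumerate}
\item every vertex of $G$ has degree at most $D$; and
\item every localization of $G$ of diameter at most $2$ is Gorenstein*.
\end{enumerate}
For fixed $t$ and $K$, one can decide in linear time whether a $K_{t,t}$-free graph is Gorenstein.
\end{thm}
\begin{proof} The conditions are necessary by Proposition \ref{degree} and Lemma \ref{criteria}.

Conversely, suppose that $G$ is not Gorenstein*. Choose an independent set $S$, maximal such that $G_S$ is not Gorenstein*. Then $G_S$ is nonnull and its proper localizations are Gorenstein*. By Lemma \ref{far}, any two closed neighborhoods in $G_S$ meet. So $G_S$ has diameter at most $2$, and (2) fails.

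For the algorithm, delete the isolated vertices and reject if (1) fails. Call a triple $(q,Q,S')$ {\it admissible} if
\begin{itemize}
\item $q\in Q\subseteq V(G)$, and every vertex of $Q$ is within distance $2$ of $q$;
\item $S'$ is an independent set whose vertices are within distance $4$ of $q$;
\item $S'\cap N[Q]=\emptyset$ and $N(Q)\subseteq N(S')$.
\end{itemize}
We accept exactly when $G[Q]$ is Gorenstein* for all admissible triples.

For an admissible triple, $G[Q]$ is a union of components of $G_{S'}$. So a Gorenstein* graph is accepted. If $G$ is not Gorenstein*, take $S$ as above, put $Q:=V(G_S)$, and choose $q\in Q$. Let $S'$ consist of the vertices of $S$ that have a neighbor in $N(Q)$. Then $(q,Q,S')$ is admissible, and $G$ is rejected.

By (1), the ball of radius $4$ around $q$ has bounded size, and $|Q|\leqslant D^2+1$. So the triples for each $q$ can be listed in constant time. Whether $G[Q]$ is Gorenstein* is read from a finite table that depends only on $t$ and $K$.
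\end{proof}

\begin{cor} For each $t$ there is a finite set $P$ of primes with the following property. If $\operatorname{char}K\notin P$, then a $K_{t,t}$-free graph is Gorenstein over $K$ if and only if it is Gorenstein over $\mathbb Q$.
\end{cor}
\begin{proof} Let $P$ consist of the primes that occur as torsion in the integral homology of $\Delta(H)$, for some graph $H$ with at most $D^2+1$ vertices. Apply Theorem \ref{main}, Lemma \ref{criteria} and the universal coefficient theorem.
\end{proof}

\section{Cohen-Macaulay graphs of bounded degree}

In this section we show that Lemma \ref{far} has no Cohen-Macaulay analogue, and we turn the counterexamples into a hardness proof. A vertex $w$ is {\it simplicial} if $N[w]$ is a clique. The following argument is well known (compare \cite{W}).

\begin{lem}\label{simplicial} Let $w$ be a simplicial vertex of $H$. If $H_u$ is Cohen-Macaulay with $\alpha(H_u)=a-1$ for all $u\in N[w]$, then $H$ is Cohen-Macaulay with $\alpha(H)=a$.
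\end{lem}
\begin{proof} Write $K[H]$ for the quotient by the edge ideal. Let $N(w)=\{u_1,\ldots,u_r\}$ and $H^j:=H\setminus\{u_1,\ldots,u_j\}$. Then $K[H^r]=K[H_w][w]$ is Cohen-Macaulay of dimension $a$. As $N[w]\subseteq N[u_j]$, multiplication by $u_j$ gives an exact sequence
$$0\to K[H_{u_j}][u_j](-1)\to K[H^{j-1}]\to K[H^j]\to0.$$
By descending induction on $j$, every $K[H^j]$ is Cohen-Macaulay of dimension $a$.
\end{proof}

A {\it chain of length $m$} consists of disjoint nonempty cliques $W_1,\ldots,W_m$ and, for each $i<m$, two edges $a_ia'_{i+1}$ and $b_ib'_{i+1}$. Here $a_i,b_i\in W_i$ and $a'_{i+1},b'_{i+1}\in W_{i+1}$, and all these endpoints are distinct. Any other vertex is called {\it free}.

\begin{lem}\label{chain} Let $H$ be a chain of length $m$. Then $H_u$ is Cohen-Macaulay with $\alpha(H_u)=m-1$ for every vertex $u$. If $H$ has a free vertex, then $H$ is Cohen-Macaulay with $\alpha(H)=m$.
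\end{lem}
\begin{proof} We use induction on $m$. Let $u\in W_i$. Then $H_u$ is the disjoint union of chains of lengths $i-1$ and $m-i$, where length $0$ means the null graph. If $i>1$, at least one of $a_{i-1},b_{i-1}$ survives, and it is free in the first chain. If $i<m$, the same holds for $a'_{i+1},b'_{i+1}$ in the second chain. Induction gives the first statement. A free vertex is simplicial, so Lemma \ref{simplicial} gives the second.
\end{proof}

For $m\geqslant2$ let $F_m$ be the chain of length $m$ with no free vertex. For example, $F_2$ is a $4$-cycle. In general $\Delta(F_m)$ is the matching complex of a string of $4$-cycles; low-dimensional Buchsbaum matching complexes were studied in \cite{GHJR}.

\begin{lem}\label{notCM} The graph $F_m$ is not Cohen-Macaulay over any field.
\end{lem}
\begin{proof} By Lemma \ref{chain}, $\alpha(F_m)=m$. We show that $\h_{m-2}(F_m)\ne0$. The vertices $a_i,b_i$ with $i<m$ induce $m-1$ disjoint edges, so
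$$\xi:=(a_1-b_1)\wedge\cdots\wedge(a_{m-1}-b_{m-1})$$
is an $(m-2)$-cycle of $\Delta(F_m)$. Consider the independent sets
\begin{align*}
\rho_p&:=\{a_1,\ldots,a_{p-1},b'_{p+1},\ldots,b'_m\}&&(1\leqslant p\leqslant m),\\
\sigma_p&:=\{a_1,\ldots,a_p,b'_{p+1},\ldots,b'_m\}&&(1\leqslant p<m).
\end{align*}
Only $a_p$ (if $p<m$) and $b'_p$ (if $p>1$) can be added to $\rho_p$. So the facets containing $\rho_p$ are $\sigma_p$ (if $p<m$) and $\sigma_{p-1}$ (if $p>1$).

Suppose that $\xi=\partial\eta$. The faces $\rho_1,\ldots,\rho_{m-1}$ do not occur in $\xi$, since they contain $b'_m$. Looking at them in turn, we find that $\sigma_1,\ldots,\sigma_{m-1}$ do not occur in $\eta$. Then $\rho_m$ does not occur in $\partial\eta$. But it occurs in $\xi$, a contradiction.
\end{proof}

The reduction below encodes literals in the manner of the hardness proofs for well-covered graphs \cite{CS,SS}. Those proofs put the clauses in one large clique. We use the chain $F_m$ instead, which keeps the degrees bounded.

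\begin{thm}\label{hard} Let $K$ be any field.
\begin{enumerate}
\item For $m\geqslant3$, the graph $F_m$ is planar, has maximum degree $4$, and has diameter at least $m-1$. It is not Cohen-Macaulay, but all its proper localizations are.
\item It is coNP-hard to decide whether a well-covered graph of maximum degree at most $7$ is Cohen-Macaulay over $K$.
\end{enumerate}
\end{thm}
\begin{proof} (1) The graph $F_m$ is built by successively gluing $4$-cycles and copies of $K_4$ along single edges, and this preserves planarity. The degree and the diameter are clear. The rest is Lemmas \ref{chain} and \ref{notCM}.

(2) Satisfiability is NP-complete for formulas in conjunctive normal form with at most three literals per clause and at most three occurrences of each variable \cite{To}. Let $\Phi$ be such a formula, with $m\geqslant2$ clauses and $r$ occurrences of literals. Construct $G$ from $F_m$ as follows.
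\begin{itemize}
\item For each $i$, add a vertex $c_i$ adjacent to all of $W_i$.
\item For each occurrence of a literal in the $i$-th clause, add a {\it pair} of adjacent vertices $x,x'$, and join $x$ to $c_i$.
\item Join $x$ and $y$ whenever they represent opposite literals.
\end{itemize}
All degrees in $G$ are at most $7$.

\medskip

{\it Claim 1: $G$ is well-covered.}

\medskip

A maximal independent set meets every pair, since $x'$ has no neighbor but $x$. It also meets every clique $W_i\cup\{c_i\}$. Otherwise it would have to contain both endpoints, in a neighboring clique, of the two edges joining that clique to $W_i$. So it has exactly $m+r$ vertices.

\medskip

{\it Claim 2: If $\Phi$ is satisfiable, then $G$ is not Cohen-Macaulay.}

\medskip

Fix a satisfying assignment. From each pair choose $x$ if its literal is true, and $x'$ if it is false. The chosen set $S$ is independent, and $G_S=F_m$. Now apply Lemma \ref{notCM}.

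\medskip

{\it Claim 3: If $\Phi$ is unsatisfiable, then $G$ is Cohen-Macaulay.}

\medskip

Let $S$ be an independent set contained in the union of the pairs. We show by descending induction on $|S|$ that $G_S$ is Cohen-Macaulay. The case $S=\emptyset$ is the claim.

Suppose that $|S|=r$. The literals represented in $S$ are consistent, so some clause contains none of the chosen occurrences. Hence $G_S$ consists of $F_m$ and at least one of the vertices $c_i$. It is a chain with a free vertex, and Lemma \ref{chain} applies.

Suppose that $|S|<r$, so that $S$ misses a pair $\{x,x'\}$. Then $x'$ is a simplicial vertex of $G_S$, and its closed neighborhood lies in that pair. For each $u$ in this neighborhood, $G_{S\cup\{u\}}$ is Cohen-Macaulay by induction, and its independence number is $m+r-|S|-1$ by Claim 1. Lemma \ref{simplicial} completes the induction.

\medskip

Thus $G$ is Cohen-Macaulay exactly when $\Phi$ is unsatisfiable, which proves (2).
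\end{proof}

The graphs in part (2) are not planar, and we leave open the complexity of recognizing Cohen-Macaulay planar graphs. Part (1) shows that it is not enough to examine their localizations of bounded diameter.

\end{document}
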